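\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newenvironment{renum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\WS}{(W,S)}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{On the least growth rate of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terragni proved that every non-spherical, non-affine Coxeter system has growth rate at least $\tau=1.138\dots$, the growth rate of $E_{10}$, by computing $38$ Poincar\'e series with Magma. Here $37$ of these computations are replaced by one inequality, which bounds the growth rate of a hyperbolic simplex group from below by the mean free path of the billiard in the simplex.

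The lower bound, the value of $\tau$ and the fact that $\tau$ is a Perron number are all obtained by hand. Only the irreducibility of one explicit polynomial is left to a machine.

\medskip
\noindent\textbf{2020 MSC:} 20F55 (Primary), 20F69, 53C65 (Secondary).

\smallskip
\noindent\textbf{Keywords:} Coxeter groups, growth of groups, integral geometry.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\WS$ be a Coxeter system of finite rank, and let $a_k$ be the number of elements of length $k$. The growth rate $\omega\WS=\limsup_k\sqrt[k]{a_k}$ is at most $1$ if all irreducible components are spherical or affine. The remaining systems will be called \emph{non-spherical, non-affine}. T.~Terragni discovered that their growth rates stay away from $1$ (cf.~\cite[Thm.~B]{Ter}).

\begin{thm*}[\ref{thm:tau}]
Every non-spherical, non-affine Coxeter system has growth rate at least $\tau=\omega(E_{10})=1.138078743\dots$. The number $\tau$ is a Perron number, whose minimal polynomial is the polynomial $m_\tau$ of degree $127$ given in \S\ref{s:tau}.
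\end{thm*}

The original proof shows that $\omega$ is monotone for a partial order $\preceq$, takes the $38$ minimal systems from McMullen's list (cf.~\cite{McM}), and computes their Poincar\'e series and the roots of the denominators by machine (cf.~\cite{Data}). Monotonicity has since been applied to hyperbolic polyhedra and extended to Dyer systems (cf.~\cite{BK,Bre,Yuk}), but I know of no other proof of the bound.

The proof below keeps the reduction to minimal systems, and then argues geometrically. A minimal system is generated by the reflections in the facets of a simplex $P\subseteq\HH^n$. A random geodesic of length $L$ can end in about $e^{(n-1)L}$ chambers, while the number of walls it crosses is proportional to $L\area(\partial P)/\vol(P)$. This bounds $\omega$ from below (cf.~Prop.~\ref{pro:billiard}). The divergence theorem then bounds $\area(\partial P)/\vol(P)$ by linear algebra (cf.~Prop.~\ref{pro:area}), and the standard data on spherical and affine graphs give $\omega>e^{0.13}>\tau$ for every minimal system but $E_{10}$. No other Poincar\'e series of a hyperbolic system is computed, and McMullen's list is not needed.

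Walls are counted by Santal\'o's formula (cf.~\cite{San,Che}). The closest earlier use of it known to me is the lower bound of Ledrappier and Lim for the volume entropy of hyperbolic buildings (cf.~\cite{LL}). The comparison of entropy, drift and growth is in the spirit of Guivarc'h's inequality (cf.~\cite{Gui}).

One clause of the theorem receives no new proof: that $m_\tau$ is \emph{irreducible} over $\QQ$. This is a single factorisation of an explicit integer polynomial, done by machine in \cite{Ter}, and I have not repeated it. Nothing else in the paper depends on it, and no other result of \cite{Ter,Data} is used.

\section{Coxeter groups}\label{s:cox}
The classical facts quoted below can be found in \cite{Bou,Hum}.

\subsection{Coxeter systems}
A Coxeter system is identified with its Coxeter graph $\Gamma$, and $J\subseteq S$ with the subgraph it spans. Put $N=|S|$. The space $\RR^S$ has basis $(\alpha_s)$ and carries the form $B(\alpha_s,\alpha_r)=-\cos(\pi/m_{s,r})$. The Poincar\'e series of $W_J$ is denoted by $p_J(t)$.

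Write $\WS\preceq(W',S')$ if $S$ can be identified with a subset of $S'$ so that $m_{s,r}\le m'_{s,r}$ for all $s,r\in S$.

\subsection{Monotonicity}
A \emph{braid move} replaces an alternating subword $srs\cdots$ of length $m_{s,r}$ by $rsr\cdots$. By Tits' theorem, a word is reduced if and only if braid moves cannot produce a subword $ss$, and any two reduced words for one element are related by braid moves (cf.~\cite[\S8.1]{Hum}). The next proof is a condensed form of the one in \cite[Thm.~A]{Ter}.

\begin{thmx}\label{thm:an}
If $\WS\preceq(W',S')$, then $a_k\le a'_k$ for all $k$. Hence $\omega\WS\le\omega(W',S')$.
\end{thmx}
\begin{proof}
A reduced word for $W$ has no alternating subword in $s,r$ longer than $m_{s,r}$. So every braid move of $W'$ that applies to it is a braid move of $W$, and yields a reduced word for the same element of $W$. By Tits' theorem, reduced words for $W$ are therefore reduced for $W'$, and two of them can be equal in $W'$ only if they are equal in $W$.
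\end{proof}

\subsection{Minimal systems}\label{ss:min}
Call $\Gamma$ \emph{minimal} if it is $\preceq$-minimal among the connected graphs that are neither spherical nor affine. As $\preceq$ has no infinite descending chain, every non-spherical, non-affine system lies above a minimal one.

Let $\Gamma$ be minimal, and put $n=N-1$. All proper connected subgraphs of $\Gamma$ are spherical or affine, so $\Gamma$ is hyperbolic in Bourbaki's sense, and the following holds (cf.~\cite[\S\S6.8--6.9]{Hum}). The form $\ip{\cdot}{\cdot}=-B$ has signature $(1,n)$, and $3\le N\le10$. On one sheet $\HH^n$ of $\ip xx=1$, the inequalities
\[x_s:=\ip x{\alpha_s}\ge0\qquad(s\in S)\]
define a simplex $P$ of finite volume, which is a fundamental domain for $W$. Its vertices are represented by the basis $(v_s)$ dual to $(\alpha_s)$. The vertex $v_s$ is \emph{finite}, i.e., $|v_s|^2:=\ip{v_s}{v_s}>0$, if $S\setminus\{s\}$ is spherical, and it is \emph{ideal} otherwise. If $P$ is compact, then $N\le5$.

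Suppose that $v_s$ is ideal, and let $J$ be an affine component of $S\setminus\{s\}$. A vertex joined to $J$ by one edge with label $3$ already gives a graph that is neither spherical nor affine. By minimality,
\begin{equation}\label{eq:pendant}
\text{$J=S\setminus\{s\}$, and $s$ is joined to just one $j\in J$, with $m_{s,j}=3$.}
\end{equation}
Moreover $N\ge4$, since a label $\infty$ could be lowered to $7$.

\section{Growth and the shape of the simplex}\label{s:geom}
Throughout this section $\Gamma$ is minimal. Let $\beta_k$ be the volume of the Euclidean unit ball of dimension $k$. The area of $\partial P$ is finite, because ideal vertices occur only for $n\ge3$.

\begin{pro}\label{pro:billiard}
One has $\log\omega\WS\ge(n-1)/\nu$, where $\displaystyle\nu=\frac{\beta_{n-1}\area(\partial P)}{n\beta_n\vol(P)}$.
\end{pro}
\begin{proof}
Choose a point of $P$ and a direction uniformly at random, and let $w(r)P$ be the chamber reached by the resulting geodesic at time $r$. The length $\ell(w(r))$ is at most the number of walls crossed. Folded into $P$, the geodesic is a billiard trajectory, and the crossings are its collisions with $\partial P$. The billiard flow preserves the Liouville measure, whose total mass is $n\beta_n\vol(P)$ and whose flux into $\partial P$ is $\beta_{n-1}\area(\partial P)$. Hence the expected number of collisions up to time $r$ is $\nu r$. This is Santal\'o's formula (cf.~\cite{San,Che}).

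Now choose $r$ uniformly in $[L,L+1]$, with $L\ge1$. Given the starting point, the endpoint has density at most $1/(n\beta_n\sinh^{n-1}L)$ with respect to volume. So $w(r)$ takes any given value with probability $O(e^{-(n-1)L})$. Fix $\lambda>1$. By Markov's inequality, $\ell(w(r))\le\lambda\nu(L+1)$ with probability at least $1-1/\lambda$. Thus the ball of radius $\lambda\nu(L+1)$ in $W$ has at least $ce^{(n-1)L}$ elements, with $c>0$ independent of $L$. It follows that $\lambda\nu\log\omega\WS\ge n-1$. Let $\lambda\to1$.
\end{proof}

Put $\varrho=\sum_sv_s$, so that $\ip\varrho{\alpha_s}=1$ for all $s$, and put $\varrho_s=\ip\varrho{v_s}$, so that $\varrho=\sum_s\varrho_s\alpha_s$. Define
\[
T_s=\begin{cases}\varrho_s/|v_s|&\text{if $v_s$ is finite,}\\[3pt]
\dfrac{n^2-1}{n(n-2)}\,\varrho_s&\text{if $v_s$ is ideal,}\end{cases}
\qquad\qquad T=\frac1N\sum_{s\in S}T_s.
\]

\begin{pro}\label{pro:area}
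One has $\area(\partial P)\le nT\vol(P)$.
\end{pro}
\begin{proof}
The linear functions $f_a=\ip a{\cdot}$ on $\HH^n$ satisfy $\Delta f_a=nf_a$ and $\nabla f_a\cdot\nabla f_b=f_af_b-\ip ab$. The outer unit normal of the facet $x_s=0$ is $\alpha_s$, so the normal derivative of $f_a$ there is $\ip a{\alpha_s}$. The divergence theorem for $\nabla f_\varrho$ gives
\begin{equation}\label{eq:div}
\area(\partial P)=n\int_Pf_\varrho=n\vol(P)\sum_s\varrho_s\bar x_s,
\end{equation}
where a bar denotes the mean over $P$. Ideal vertices contribute no flux. Indeed, with the vertex at infinity in the upper half-space, the section of $P$ at height $z$ has area $O(z^{1-n})$, the field has norm $O(z)$, and $n\ge3$. It remains to show that $\varrho_s\bar x_s\le T_s/N$.

Let $v_s$ be finite. The field $x_s\nabla f_{v_s}$ vanishes on the facet $x_s=0$, is tangent to the other facets, and is bounded near the ideal vertices. Its divergence is $Nx_sf_{v_s}-1$, so $x_sf_{v_s}$ has mean $1/N$. Since $f_{v_s}\ge|v_s|$ on $\HH^n$, one gets $\bar x_s\le1/(N|v_s|)$.

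Let $v_s$ be ideal. Place it at infinity in the upper half-space, with the opposite facet on the unit hemisphere. Then $P$ is a union of vertical rays $z\ge z_0$ with $0\le z_0\le1$. On such a ray $x_s=(z^2-z_0^2)/2z$, and the volume density is $z^{-n}$. The mean of $x_s$ on the ray is
\[(n-1)z_0^{n-1}\int_{z_0}^\infty\frac{z^2-z_0^2}{2z^{n+1}}\,dz=\frac{(n-1)z_0}{n(n-2)}\le\frac{n-1}{n(n-2)}.\qedhere\]
\end{proof}

The two propositions combine to give the inequality on which the proof rests:
\begin{equation}\label{eq:main}
\log\omega\WS\ge\frac{K_N}{T},\qquad K_N=(n-1)\frac{\beta_n}{\beta_{n-1}}.
\end{equation}
In particular $\omega\WS>e^{0.13}$ as soon as $T\le\Theta_N$, where $\Theta_N=\lfloor K_N/0.13\rfloor$:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
N&3&4&5&6&7&8&9&10\\\hline
K_N&\frac\pi2&\frac83&\frac{9\pi}8&\frac{64}{15}&\frac{25\pi}{16}&\frac{192}{35}&\frac{245\pi}{128}&\frac{2048}{315}\\
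\Theta_N&12&20&27&32&37&42&46&50
\end{array}\]

\section{The minimal systems other than $E_{10}$}\label{s:others}

\subsection{Finite vertices}
For spherical $J$, let $F(J)$ be the sum of the entries of the inverse of the matrix of $B$ on $J$. Let $v_s$ be finite and $J=S\setminus\{s\}$. Splitting $\varrho$ along $v_s$ and its orthogonal complement $\RR^J$ gives
\begin{equation}\label{eq:finite}
T_s^2=|\varrho|^2+F(J).
\end{equation}
The function $F$ is additive over components, and solving the linear systems gives
\begin{gather*}
F(A_k)=\tfrac{k(k+1)(k+2)}6,\qquad F(B_k)=\sum_{i=0}^{k-1}(1+i\sqrt2)^2,\qquad F(D_k)=\tfrac{k(k-1)(2k-1)}3,\\
F(E_6)=156,\qquad F(E_7)=399,\qquad F(E_8)=1240,\\
F(F_4)<107,\qquad F(H_3)<58,\qquad F(H_4)<655,\qquad F(I_2(m))=\tfrac2{1-\cos(\pi/m)}.
\end{gather*}
Thus $F\le k^3$ for the types $A_k$, $B_k$, $D_k$ and $E_6$. If $|J|\le9$ and all labels lie in $\{3,4,6\}$, then
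\begin{equation}\label{eq:F}
F(J)\le2|J|^3\quad\text{unless $J=E_8$.}
\end{equation}
To bound $|\varrho|$ one uses a test vector $y=\sum y_s\alpha_s$ with $\ip yy>0$. The reverse Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:test}
|\varrho|^2\le\Bigl(\sum\nolimits_sy_s\Bigr)^2\Big/\ip yy.
\end{equation}

\subsection{Ideal vertices}
Let $s,J,j$ be as in \eqref{eq:pendant}. Let $\delta=\sum_{i\in J}\delta_i\alpha_i$ be the positive null vector of $J$, scaled so that its least coefficient is $1$, and put $h=\sum\delta_i$. Then $h=\ip\varrho\delta=\varrho_s\ip{\alpha_s}\delta=\varrho_s\delta_j/2$. The vector $y=\delta+\frac12\delta_j\alpha_s$ has $\ip yy=\delta_j^2/4$. Therefore, by \eqref{eq:test},
\begin{equation}\label{eq:ideal}
\varrho_s=2h/\delta_j,\qquad|\varrho|\le\varrho_s+1.
\end{equation}
With $k=N-2\ge2$, the values of $h$ are as follows.
\[\renewcommand{\arraystretch}{1.3}
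\begin{array}{ccccccccc}
\tilde A_k&\tilde B_k&\tilde C_k&\tilde D_k&\tilde G_2&\tilde F_4&\tilde E_6&\tilde E_7&\tilde E_8\\\hline
k+1&2k-2+\sqrt2&2+(k-1)\sqrt2&2k-2&3+\sqrt3&6+3\sqrt2&12&18&30
\end{array}\]
For the four classical types, $\varrho_s\le2h\le4k-1$. For the five exceptional types, a coefficient $\delta_j\ne1$ is at least $\sqrt3,\sqrt2,2,2,2$, respectively, and again $\varrho_s\le4k-1$. Hence
\begin{equation}\label{eq:generic}
\varrho_s\le4N-9,
\end{equation}
unless $J$ is exceptional and $\delta_j=1$. In that case $\Gamma$ is one of the five over-extended graphs $G_2^{++}$, $F_4^{++}$, $E_6^{++}$, $E_7^{++}$ and $E_8^{++}=E_{10}$.

\begin{pro}\label{pro:others}
If $\Gamma\ne E_{10}$ is minimal, then $\omega(\Gamma)>e^{0.13}$.
\end{pro}
\begin{proof}
It suffices to check that $T\le\Theta_N$.

\smallskip
\noindent\textit{Case 1: $P$ is not compact, and \eqref{eq:generic} holds at every ideal vertex.}
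By \eqref{eq:pendant} all labels lie in $\{3,4,6\}$, and by \eqref{eq:ideal} one has $|\varrho|\le4N-8$. Together with \eqref{eq:finite} and \eqref{eq:F}, this gives the following upper bounds. All of them are below $\Theta_N$.
\[\begin{array}{c|ccccccc}
N&4&5&6&7&8&9&10\\\hline
T_s,\ v_s\text{ ideal}&18.7&20.7&24&27.8&31.6&35.5&39.4\\
T_s,\ v_s\text{ finite}&10.9&16.5&22.5&28.9&35.6&45&49.9
\end{array}\]

\smallskip
\noindent\textit{Case 2: $\Gamma$ is one of the four remaining over-extended graphs.}
Each has exactly one ideal vertex, with $\varrho_s=2h$, and $|\varrho|\le2h+1$. For the first three graphs use \eqref{eq:F}. For $E_7^{++}$, one finite vertex has $J=E_8$. The other seven have $F(J)\le8^3$, since either $J=E_7\times A_1$ or all components of $J$ have type $A$, $D$ or $E_6$. The upper bounds are the following.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\Gamma&N&T_s,\ v_s\text{ ideal}&T_s,\ v_s\text{ finite}&T&\Theta_N\\\hline
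G_2^{++}&4&25.3&12.8&16&20\\
F_4^{++}&6&32.8&26.7&28&32\\
E_6^{++}&8&33&36.3&37&42\\
E_7^{++}&9&47.3&51.1\text{ once, otherwise }43.4&45&46
\end{array}\]

\smallskip
\noindent\textit{Case 3: $P$ is compact.}
By Lann\'er's list (cf.~\cite[\S6.9]{Hum}) and minimality, $\Gamma$ is one of the graphs below. The vertices $s_1,\dots,s_N$ are numbered in order along paths and cycles, $[m_1,m_2,\dots]$ is the path with these labels, and unspecified edges have label $3$. One test vector serves for each rank.
\begin{renum}
\item $N=3$: the paths $[3,7]$ and $[4,5]$, and the cycle with $m_{2,3}=4$. For $y=(1,2,2)$ one has $\ip yy>0.207$, so $|\varrho|^2<121$. As $F<21$, one gets $T<12$.
\item $N=4$: the paths $[3,5,3]$ and $[4,3,5]$, the cycle with $m_{2,3}=4$, and the star with centre $s_2$ and $m_{2,3}=5$. For $y=(2,3,3,2)$ one has $\ip yy>0.56$, so $|\varrho|^2<179$. As $F<58$, one gets $T<16$.
\item $N=5$: the path $[5,3,3,3]$, the cycle with $m_{1,2}=4$, and the path $[5,3,3]$ with $s_5$ joined to $s_3$. For $y=(3,4,3,2,1)$ one has $\ip yy>0.416$, so $|\varrho|^2<407$. At most two vertices have $J=H_4$, and the others have $F<107$. Hence $T<(2\sqrt{1062}+3\sqrt{514})/5<27$.\qedhere
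\end{renum}
\end{proof}

\section{The least growth rate}\label{s:tau}
The graph $E_{10}$ is the path $b',b,c,d_1,\dots,d_6$ with a further vertex $a$ joined to $c$. Define $Q(t)=\sum_ic_it^i$ by
\[\begin{split}
Q(t)={}&1-t^2-t^7+t^9-t^{11}-t^{12}+t^{18}+t^{21}+t^{24}+t^{25}+2t^{26}+t^{27}+t^{30}+t^{31}+t^{36}\\
&-t^{37}-2t^{38}-t^{39}-t^{40}-t^{41}-t^{42}-2t^{43}-2t^{44}-t^{45}-2t^{46}-3t^{47}-t^{48}-t^{49}\\
&-2t^{50}-t^{51}-t^{52}-t^{53}-t^{55}-t^{56}+t^{57}+t^{58}+2t^{60}+2t^{61}+t^{62}+2t^{63}+2t^{64}\\
&+2t^{65}+3t^{66}+2t^{67}+2t^{68}+3t^{69}+3t^{70}+2t^{71}+2t^{72}+2t^{73}+t^{74}+2t^{75}+2t^{76}\\
&+t^{81}-t^{82}-2t^{83}-t^{84}-t^{85}-2(t^{86}+\dots+t^{92})-t^{93}-2t^{94}-3t^{95}-t^{96}\\
&-t^{98}-t^{99}-t^{100}+t^{102}+(t^{105}+\dots+t^{115})-t^{126}-t^{127},
\end{split}\]
and put $m_\tau(t)=t^{127}Q(1/t)$. This is the polynomial of \cite[Thm.~B]{Ter}.

\begin{lem}\label{lem:series}
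One has $\displaystyle p_{E_{10}}(t)=\frac{(1+t)(1+t^8)\,p_{E_8}(t)}{(1-t)\,Q(t)}$.
\end{lem}
\begin{proof}
The sum $\sum_{J\subseteq I}(-1)^{|J|}/p_J$ equals $t^{\deg p_I}/p_I$ if $W_I$ is finite, and $0$ otherwise (cf.~\cite[\S\S1.11, 5.12]{Hum}). For $I=A_{k-1}$ its value is $g_k=t^{k(k-1)/2}/[k]!$, where $[k]=1+t+\dots+t^{k-1}$ and $[k]!=[1]\cdots[k]$.

By inclusion--exclusion, the subsets $J$ of $E_{10}$ that contain both $a$ and $b'$ contribute $g_9-g_{10}-t^{72}/p_{D_9}$ to this sum. Count them again, letting $k$ be maximal with $d_1,\dots,d_k\in J$ when $c\in J$.
\begin{renum}
\item Those with $c\notin J$ contribute $tg_7/([2][3])$.
\item Those with $c\in J$ and $b\notin J$ contribute $-\frac1{[2]}\sum_{k=0}^6(-1)^kg_{6-k}/[k+3]!=-t^{21}/([2]^2[9][6]!)$.
\item Those with $b,c\in J$ contribute $\sum_{k=0}^6(-1)^kg_{6-k}/p_{E_{k+4}}$, where $E_4=A_4$, $E_5=D_5$, $E_9=\tilde E_8$.
\end{renum}
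Consequently
\[
\frac1{p_{E_{10}}}=g_9-g_{10}-\frac{t^{72}}{p_{D_9}}-\frac{tg_7}{[2][3]}+\frac{t^{21}}{[2]^2[9][6]!}-\sum_{k=0}^5(-1)^k\frac{g_{6-k}}{p_{E_{k+4}}}.
\]
For a spherical type $p=\prod[d]$, with $d$ running over its degrees. Bott's formula gives $p_{E_9}=p_{E_8}/\prod(1-t^{d-1})$, with $d$ running over the degrees of $E_8$ (cf.~\cite[\S\S3.15, 8.9]{Hum}). After multiplication by $(1+t)(1+t^8)p_{E_8}/(1-t)$, each of the eleven terms is a signed power of $t$ times a quotient of products of binomials $1-t^i$. Expanding and adding them gives $Q$.
\end{proof}

\begin{lem}\label{lem:root}
The least positive zero $R$ of $Q$ lies in $(0.8785,0.88)$, and it is the only zero in $(0,0.88]$.
\end{lem}
\begin{proof}
Since $Q(0.8785)=0.0001\dots$ and $Q(0.88)=-0.0008\dots$, it suffices to show that $Q$ is strictly decreasing on $[0,0.88]$. Put $u_k=-\sum_{i\le k}ic_i\,0.88^i$. To two decimals,
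\[\begin{array}{c|ccccccccccc}
k&2&7&9&11&12&23&25&36&47&56&81\\\hline
u_k&1.55&4.41&1.56&4.26&6.85&3.61&1.47&-2.86&0.40&1.06&0.52
\end{array}\]
The sequence is monotone between consecutive entries, and its decreases after $k=81$ total less than $0.01$. So $u_k\ge0$ outside the range $26\le k\le46$, and $u_k>-2.9$ inside it. Moreover $u_0+\dots+u_{25}>13\cdot3.6+11\cdot1.4>21\cdot2.9$. Hence all the sums $U_k=u_0+\dots+u_k$ are non-negative. For $t=0.88x$ with $0<x<1$, it follows that $-tQ'(t)=(1-x)^2\sum_kU_kx^k>0$.
\end{proof}

\begin{thmx}\label{thm:tau}
If $\WS$ is non-spherical and non-affine, then
\[\omega\WS\ge\tau=\omega(E_{10})=1/R=1.138078743\dots.\]
The number $\tau$ is a Perron number, i.e., a real algebraic integer greater than the moduli of its other conjugates. Its minimal polynomial is $m_\tau$, of degree $127$.
\end{thmx}
\begin{proof}
By Lemma~\ref{lem:series}, the poles of $p_{E_{10}}$ in the open unit disc are the zeros of $Q$ there. The series has non-negative coefficients, so by Pringsheim's theorem its radius of convergence is $R$, and no zero of $Q$ has smaller modulus. Thus $\omega(E_{10})=1/R$, and the digits follow from Lemma~\ref{lem:root} by bisection. In particular $\tau<1/0.8785<e^{0.13}$. By Prop.~\ref{pro:others}, every minimal system has growth rate at least $\tau$, and Theorem~\ref{thm:an} extends the bound to $\WS$.

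As a root of the monic polynomial $m_\tau$, the number $\tau$ is an algebraic integer, and its conjugates have modulus at most $\tau$. Let $Z$ be the set of conjugates of modulus $\tau$, and put $k=|Z|$. The next step is due to Boyd (cf.~\cite{Boy}). Given $\xi\in Z$, choose a Galois automorphism $\sigma$ with $\sigma\tau=\xi$. For $\eta\in Z$ one has $\sigma\eta\cdot\sigma\bar\eta=\xi^2$, so $|\sigma\eta|=\tau$. Hence $\sigma$ permutes $Z$ and fixes the product $\pm\tau^k$ of its elements, which gives $\xi^k=\tau^k$. Therefore $Q(\zeta R)=0$ for all $k$-th roots of unity $\zeta$, and averaging yields
\[\sum\nolimits_{k\mid i}c_iR^i=0.\]
All $|c_i|$ are at most $3$, and the negative $c_i$ with $i\le36$ are $c_2=c_7=c_{11}=c_{12}=-1$. For $k\ge3$ the sum is thus at least $1-R^7-3R^{37}/(1-R)>0.3$. For $k=2$ it is at least $1-R^2-R^{12}+R^{18}+R^{24}-3R^{38}/(1-R^2)>0.04$. So $k=1$, and $\tau$ is a Perron number.

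Finally, that $m_\tau$ is the minimal polynomial amounts to its irreducibility over $\QQ$. This is the machine factorisation mentioned in the Introduction (cf.~\cite{Ter}).
\end{proof}

\begin{remark}
\begin{renum}
\item The proof shows that a non-spherical, non-affine system with $\omega\WS\le e^{0.13}$ satisfies $E_{10}\preceq\WS$.
\item Prop.~\ref{pro:billiard} can be remarkably accurate. For the triangle group $[3,7]$ it gives $\omega\ge1.1760\dots$, while the true value is Lehmer's number $1.1762\dots$.
\end{renum}
\end{remark}

\begin{thebibliography}{Ter16}
\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.
\bibitem[Boy94]{Boy} D.~W.~Boyd, \emph{Irreducible polynomials with many roots of maximal modulus}, Acta Arith. \textbf{68} (1994), 85--88.
\bibitem[Bre21]{Bre} N.~Bredon, \emph{Hyperbolic Coxeter groups of minimal growth rates in higher dimensions}, arXiv:2111.09208.
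\bibitem[BK20]{BK} N.~Bredon and R.~Kellerhals, \emph{Hyperbolic Coxeter groups and minimal growth rates in dimensions four and five}, arXiv:2008.10961.
\bibitem[Che97]{Che} N.~Chernov, \emph{Entropy, Lyapunov exponents, and mean free path for billiards}, J. Statist. Phys. \textbf{88} (1997), 1--29.
\bibitem[Gui80]{Gui} Y.~Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque \textbf{74} (1980), 47--98.
\bibitem[Hum90]{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem[LL09]{LL} F.~Ledrappier and S.~Lim, \emph{Volume entropy of hyperbolic buildings}, arXiv:0902.1168.
\bibitem[McM02]{McM} C.~T.~McMullen, \emph{Coxeter groups, Salem numbers and the Hilbert metric}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 151--183.
\bibitem[San76]{San} L.~A.~Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.
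\bibitem[Ter15]{Data} T.~Terragni, \emph{Data about hyperbolic Coxeter systems}, arXiv:1503.08764.
\bibitem[Ter16]{Ter} T.~Terragni, \emph{On the growth of a Coxeter group}, Groups Geom. Dyn. \textbf{10} (2016), 601--618; arXiv:1312.3437.
\bibitem[Yuk26]{Yuk} T.~Yukita, \emph{The space of marked Dyer systems, monotonicity, and continuity of growth rates}, arXiv:2602.15518.
\end{thebibliography}

\end{document}
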